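# On the explicit solutions of the elliptic Calogero system for an arbitrary root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q(t)$ be a solution of the elliptic Calogero system of a root system of rank $n$ (untwisted, twisted or of Inozemtsev type), with arbitrary complex couplings and initial data. We show that the coordinates of $q(t)$ are the zeros of an infinite determinant which is entire in time and is written directly in terms of the initial data. It follows that every Weyl invariant elliptic function of $q(t)$ is meromorphic in $t$, and is expressed by theta functions and their degenerations in at most $n$ variables.

## 1. Introduction

The elliptic Calogero system [Ca 1975], [OP 1981] of a reduced irreducible root system $R$ of rank $n$ has the Hamiltonian
$$H=\frac12\langle p,p\rangle+\frac12\sum_{\alpha>0}\langle\alpha,\alpha\rangle\,u_\alpha(\langle\alpha,q\rangle),\qquad p,q\in V, \tag{1.1}$$
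where $V$ is the complex span of $R$ with its invariant bilinear form. To treat all versions of the system together, choose lattices $\Lambda_\alpha\subset\mathbb C$ of rank two, depending only on the length of $\alpha$, such that $\langle\alpha,\beta^\vee\rangle\Lambda_\beta\subset\Lambda_\alpha$ for all roots $\alpha,\beta$. These lattices are commensurable. If $\alpha_i$ are the simple roots, then $\Gamma=\bigoplus_i\Lambda_{\alpha_i}\alpha_i^\vee$ is invariant under the Weyl group $W$. We put $X=V/\Gamma$. The group $\widehat W=W\ltimes\Gamma$ contains the reflections
$$s_{\alpha,\omega}(q)=q-(\langle\alpha,q\rangle-\omega)\alpha^\vee,\qquad\omega\in\Lambda_\alpha,$$
and permutes their mirrors $\langle\alpha,q\rangle=\omega$. The couplings $g_\alpha(\omega)\in\mathbb C$ form any $\widehat W$-invariant function on the set of mirrors, and
$$u_\alpha(x)=\sum_{\omega\in\Lambda_\alpha/2\Lambda_\alpha}g_\alpha(\omega)^2\,\wp(x-\omega\,|\,2\Lambda_\alpha).$$

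If $g_\alpha$ is constant, then $u_\alpha=g_\alpha^2\,\wp(x|\Lambda_\alpha)$. Equal lattices then give the usual systems, and unequal ones give the twisted systems of [DP 1998]. For $R=C_n$ and equal lattices the long roots have four orbits of mirrors, and (1.1) is the system of [In 1989]. By a *solution* we mean a germ at $t=0$, with any complex initial data at which $H$ is regular, together with its analytic continuations.

Lax pairs with spectral parameter for these systems were found in [Kr 1980], [DP 1998], [BCS 1999], and were derived in [Ch 2019] from the elliptic Dunkl operators of [BFV 1994]. We use the following form of them. Let $\Lambda=\mathbb Z+\tau\mathbb Z$, $\operatorname{Im}\tau>0$, and
$$y(z)=\frac{\operatorname{Im}z}{\operatorname{Im}\tau},\qquad \chi_z(\omega)=\exp\frac{\pi(\bar\omega z-\omega\bar z)}{\operatorname{Im}\tau},$$
$$\phi(x,z)=e^{2\pi ixy(z)}\,\Phi(x,z),\qquad \Phi(x,z)=\frac{\theta_1'(0)\,\theta_1(x+z)}{\theta_1(x)\,\theta_1(z)},$$
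where $\theta_1(x)=\theta_1(x|\tau)$ has zero set $\Lambda$. The function $\phi$ is $\Lambda$-periodic in $z$, has residue $1$ at $x=0$, and satisfies $\phi(x+\omega,z)=\chi_z(\omega)\phi(x,z)$ for $\omega\in\Lambda$.

Fix a vector $\mu\ne0$ with $\langle\mu,\Gamma\rangle\subset\Lambda$. Every nonzero weight has this property after rescaling, for a suitable $\tau$. Our matrices are indexed by the orbit $W\mu$, of cardinality $d$. For $\xi\in V$ we write $\xi_\nu=\langle\nu,\xi\rangle$ and $\hat\xi=\operatorname{diag}(\xi_\nu)_{\nu\in W\mu}$. Choose an integer $m\ge1$ such that $(m/\kappa)\Lambda$ lies in $\Lambda_\alpha$ and consists of periods of $g_\alpha$ whenever $\kappa=\langle\nu,\alpha^\vee\rangle\ne0$, $\nu\in W\mu$. The Lax matrix $L(z)$ has diagonal $\hat p$. For $\nu'=s_\alpha\nu\ne\nu$ its entry is
$$L_{\nu\nu'}=\sum_{\eta\in m^{-1}\Lambda/\Lambda}b_{\nu\nu'}(\eta)\,\phi(q_\nu-q_{\nu'},z+\eta), \tag{1.2}$$
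$$b_{\nu\nu'}(\eta)=\frac{i\kappa\langle\nu,\alpha\rangle}{m^2}\sum_{\omega\in\Lambda_\alpha/(m/\kappa)\Lambda}g_\alpha(\omega)\,\chi_\eta(-\kappa\omega).$$
All other entries vanish.

For $R=A_{N-1}$ Krichever [Kr 1980] showed that, for generic initial data, the positions are the roots of a theta function of the genus $N$ spectral curve. Gavrilov and Perelomov [GP 1999] deduced that symmetric elliptic functions of the positions are meromorphic in time, and expressed them by theta functions of genus $N-1$. The constants in these formulae are periods and abelian integrals on the spectral curve. Singular spectral curves of type $A$ are treated geometrically in [TV 1990], [BN 2008].

For general $R$ the system is Liouville integrable (see [EFMV 2011]). Hurtubise and Markman [HM 2001] described it as a Hitchin system for a non-semisimple group, and left open the compactification of its level sets. The Inozemtsev system is identified with a Hitchin system on the four-punctured sphere in [ACL 2021]. The projection method of Olshanetsky and Perelomov [OP 1981] was extended to all root systems by Sasaki and Takasaki [ST 2006], but only for rational and trigonometric potentials. We know of no published explicit solution of the elliptic system for general $R$.

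The purpose of this paper is to give such a solution (Theorem 2.2). It holds for all $R$, all couplings and all initial data, and it involves no spectral curve and no undetermined periods. As consequences, we extend the meromorphy theorem of [GP 1999] and its bound on the genus to every solution of every system (1.1) (Corollaries 2.4 and 3.2).

The proof uses several known ideas. In type $A$ the system is a reduction of free motion on a current algebra [GN 1994], and Li [Li 2005] solved spin Calogero systems by factorization problems. Bundles on an elliptic curve correspond to twisted conjugacy classes of loops [BG 1996]. Our determinant is a torus analogue of the Widom constant, of the kind proposed by Del Monte, Desiraju and Gavrylenko [DDG 2020]. They solve the non-autonomous system of type $A$ by Fredholm determinants depending on monodromy data.

## 2. Explicit solutions

Let $Q=\hat q(0)$, and let $L_0(z)$ be the Lax matrix at $t=0$. For $z\in\mathbb R/\mathbb Z$ define an invertible matrix $G(z,t)$ of order $md$, with $d\times d$ blocks indexed by $\mathbb Z/m\mathbb Z$. Its only nonzero blocks are
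$$G_{j+1,j}=e^{\pi iQ/m}\,\exp\Big[\frac{2\pi it}{m}\,L_0\Big(z+\frac{2j+1}{2m}\tau\Big)\Big]\,e^{\pi iQ/m}. \tag{2.1}$$
For any invertible matrix loop $G$ put $G^\pm_l=\int_0^1G(z)^{\pm1}e^{-2\pi ilz}dz$. With $\varepsilon=e^{\pi i\tau/m}$, define an infinite block matrix $\mathcal K(G)$, indexed by $k,l\in\mathbb Z$, by
$$\mathcal K_{kl}=\begin{cases}\varepsilon^{|l|+l}\,G^+_{k-l},&k\ge0,\\ \varepsilon^{|l|-l}\,G^-_{k-l},&k<0.\end{cases} \tag{2.2}$$
Finally, let
$$D(x,t)=e^{\pi idx}\det\big(I-\mathcal K(e^{-2\pi ix/m}G(\cdot,t))\big), \tag{2.3}$$
and let $D_J$ be the same expression with $\mathcal K$ truncated to $|k|,|l|\le J$.

**Lemma 2.1.** *The matrix $\mathcal K$ in (2.3) is of trace class, and $D$ is entire in $(x,t)$. For some constant $C$, independent of $x,t,J$,*
$$|D|\le e^{C(1+|x|+|t|)^2},\qquad |D-D_J|\le|\varepsilon|^{J/4}\,e^{C(1+|x|+|t|)^2}.$$

**Proof.** On a horizontal line, $L_0$ is the restriction of a meromorphic function with poles in $m^{-1}\Lambda$. Hence $G^{\pm1}$ extend holomorphically to $|y(z)|<1/2m$. Put $r=|\varepsilon|^{1/2}$. Cauchy's estimate on $|y|=1/4m$ bounds the $l$th Fourier coefficients of $(e^{-2\pi ix/m}G)^{\pm1}$ by $Ar^{|l|}$, where $A=e^{C_1(1+|x|+|t|)}$. So $\|\mathcal K_{kl}\|\le Ar^{\max(|k|,|l|)}$, and the entries of $\mathcal K$ are absolutely summable.

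Every row in the $k$th block row has $\ell^1$-norm at most $\varrho_k=C_2Ar^{|k|/2}$. Expand the determinant in principal minors, and bound each minor by the product of the norms of its rows. The series is majorized by $\prod_k(1+\varrho_k)^{md}\le e^{C_3(1+|x|+|t|)^2}$. The minors omitted by the truncation contribute at most $md\sum_{|k|>J}\varrho_k$ times this product. $\square$

**Theorem 2.2.** *For every solution of the system (1.1),*
$$D(x,t)=c(t)\prod_{\nu\in W\mu}\theta_1\big(x-\langle\nu,q(t)\rangle\big), \tag{2.4}$$
*where $c(t)$ is holomorphic along the solution, does not depend on $x$, and $c(0)\ne0$.*

The proof is given in the last section. Thus the numbers $\langle\nu,q(t)\rangle$ are the zeros of $D(\cdot,t)$. At the isolated times $t_0$ where $D(\cdot,t_0)\equiv0$, one first divides by a power of $t-t_0$. Logarithmic differentiation removes $c(t)$ and gives the following.

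**Corollary 2.3.** *For every solution,*
$$\sum_{\nu\in W\mu}\wp\big(x-q_\nu(t)\,|\,\Lambda\big)=-\frac{\partial^2}{\partial x^2}\log D(x,t)+d\,\frac{\theta_1'''(0)}{3\theta_1'(0)}. \tag{2.5}$$

In general, functions of the form (2.5) need not separate all $W$-orbits in $X$. The next statement therefore requires a further argument.

**Corollary 2.4.** *Every solution defines a holomorphic map $\mathbb C\to X/W$, and its continuation along a closed loop changes $(p,q)$ by an element of $\widehat W$. Every $W$-invariant rational function $f(p,q)$ on $V\times X$, regular at some point of the trajectory, is a meromorphic function of $t\in\mathbb C$ of order at most two.*

**Proof.** Let $\mu_1,\dots,\mu_n$ be the fundamental weights, $\mu_0=\mu_1+\dots+\mu_n$, and $E_i=\mathbb C/\langle\mu_i,\Gamma\rangle$. To $q\in X$ associate the divisors $\sum_{\nu\in W\mu_i}[q_\nu]$ on $E_i$, $i=0,\dots,n$. This defines a $W$-invariant holomorphic map $\sigma$ from $X$ to a product $\mathbb P$ of complete linear systems. Its fibres are finite, since $X\cong E_1\times\dots\times E_n$.

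Apply Theorem 2.2 to each rescaled $\mu_i$. Then $D(\cdot,t)$ is a nonzero entire curve in a fixed finite-dimensional space of theta functions, so it defines a holomorphic map of $\mathbb C$ to the corresponding projective space. Hence
$$\sigma(q(t))=\Delta(t),\qquad \Delta:\mathbb C\to\mathbb P\ \text{ holomorphic}. \tag{2.6}$$
The analytic set $\{(t,q):\sigma(q)=\Delta(t)\}$ is proper and finite over $\mathbb C$. Let $\mathcal C$ be the normalization of its component containing the graph of our germ. It is a connected finite branched covering of the $t$-plane. On it $q$ is holomorphic, $p=dq/dt$ is meromorphic, and the equations of motion hold.

Call $q\in V$ *very general* if $\langle\lambda,q\rangle\notin\mathbb Q\Lambda_\alpha$ for every nonzero weight $\lambda$. Suppose that $q$ is very general and $\sigma(q')=\sigma(q)$. Then $\langle\mu_i,q'\rangle=\langle w_i\mu_i,q\rangle$ in $E_i$ for some $w_i\in W$. Comparing $i=0$ with the sum over $i\ge1$, we get
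$$\sum_{i=1}^n(\mu_i-w_0^{-1}w_i\mu_i)=0.$$
Each term is a nonnegative combination of simple roots, so each term vanishes. Thus $q'=w_0^{-1}q$ in $X$.

Now continue a solution along a closed loop based at $t=0$, and let $q'$ be the final position. By (2.6), $\sigma(q')=\sigma(q(0))$. So $q'\in Wq(0)$ in $X$ if $q(0)$ is very general. Solutions with nearby initial data continue along the same loop, and $q'$ depends continuously on these data. Very general points are dense, and the relation $q'\in Wq(0)$ is closed. It therefore holds for all initial data.

The same applies at every base time. Since $W$ is finite, any two branches of $q(t)$ differ by a fixed element of $\widehat W$, and so do their derivatives. Consequently the map $\mathcal C\to X/W$ and the function $f$ descend to $\mathbb C$.

Finally, $f(p(t),q(t))$ is algebraic over the field generated by the functions (2.5) for the $\mu_i$, at fixed values of $x$, and their derivatives. These have order at most two by Lemma 2.1, and hence so has $f$. $\square$

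Consider the case $R=A_{N-1}$, with coupling $g$ and $\sum q_j=0$. For the first fundamental weight we have $d=N$ and $m=1$, and (2.1) becomes
$$G=e^{\pi iQ}e^{2\pi it\mathcal L(z)}e^{\pi iQ},\qquad \mathcal L_{jk}=p_j\delta_{jk}+ig(1-\delta_{jk})\frac{\theta_1'(0)\,\theta_4(q_j-q_k+z)}{\theta_1(q_j-q_k)\,\theta_4(z)},$$
with $p,q$ taken at $t=0$. The determinant $D(x,t)$ takes the place of Krichever's theta function in the formulae of [GP 1999], with no restriction on the spectral curve.

As $\tau\to i\infty$, the off-diagonal entries of $\mathcal L$ tend to $ig\pi/\sin\pi(q_j-q_k)$, and only the block $\mathcal K_{00}$ survives. Theorem 2.2 then says that $e^{2\pi iq_j(t)}$ are the eigenvalues of $e^{\pi iQ}e^{2\pi it\mathcal L}e^{\pi iQ}$. This is the formula of Olshanetsky and Perelomov.

For $R=E_8$ one may take for $\mu$ a root, and then $d=240$, $m=2$.

## 3. Reduction to theta functions

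Let $X^\circ\subset X$ be the set where the potential is regular. The Hamiltonian flow descends to the variety $\mathcal P=(V\times X^\circ)/W$.

**Theorem 3.1.** *The Zariski closure $Z\subset\mathcal P$ of any trajectory is birational to a connected commutative algebraic group of dimension at most $n$. The birational map can be chosen so that the solution corresponds to a Zariski dense one-parameter subgroup.*

**Proof.** We use Propositions 4.1 and 4.2 below, and their notation.

*Step 1: linearization.* Fix $\mu$, and replace $m$ by a multiple so that $m\ge3$. The strips $\Omega_j$, $j\in\mathbb Z/m\mathbb Z$, then give an open cover of $E=\mathbb C/\Lambda$. Let $\ell_x$ be the line bundle with transition functions $e^{2\pi ix/m}$ on $\Omega_j\cap\Omega_{j+1}$. It is trivial exactly when $x\in\Lambda$. Let $\mathcal E_t$ be the vector bundle whose transition matrices are the left-hand sides of (4.3). By that identity,
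$$\mathcal E_t\cong\bigoplus_\nu\ell_{q_\nu(t)}. \tag{3.1}$$

The matrices $L_0^{(j)}$ define a map $\mathcal E_0\to\mathcal E_0(T)$, where $T$ is the divisor of $m$-torsion points. Let $\varpi:\Sigma\to E$ be the spectral curve $\det(L_0^{(j)}-\lambda)=0$ in the total space of $\mathcal O(T)$. It is projective, possibly singular or non-reduced, and $H^0(\mathcal O_\Sigma)=\mathbb C$. By the Cayley–Hamilton theorem, $\mathcal E_0=\varpi_*\mathcal F$ for a coherent sheaf $\mathcal F$ on $\Sigma$, on which $\lambda$ acts as the Lax matrix.

The transition functions $e^{2\pi it\lambda/m}$ define a one-parameter subgroup $\mathcal N_t$ of the commutative algebraic group $\operatorname{Pic}^0\Sigma$, and $\mathcal E_t=\varpi_*(\mathcal F\otimes\mathcal N_t)$. By semicontinuity, the set
$$\{(\mathcal N,x):H^0(E,\varpi_*(\mathcal F\otimes\mathcal N)\otimes\ell_{-x})\ne0\}$$
is Zariski closed in $\operatorname{Pic}^0\Sigma\times E$. By (3.1) it contains all $(\mathcal N_t,q_\nu(t))$, and its fibre over $\mathcal N_0$ is finite.

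Do this for the $n$ rescaled fundamental weights. Let $\exp(tv)$ be the resulting one-parameter subgroup of the product of the Picard groups, and let $\mathcal G$ be its Zariski closure. We have shown that elliptic functions of $\langle\mu_i,q(t)\rangle$ are algebraic over the field of functions $F(\exp tv)$, $F\in\mathbb C(\mathcal G)$. This field is closed under $d/dt$, so the components of $p(t)$ are algebraic over it too. Hence the Zariski closure $Z_1\subset\mathcal G\times\mathcal P$ of the curve $(\exp tv,p(t),q(t))$ is irreducible and generically finite over $\mathcal G$.

*Step 2: absence of ramification.* Let $Y\to\mathcal G$ be the normalization of $\mathcal G$ in the function field of $Z_1$. Over a Zariski open set $\mathcal U\subset\mathcal G$, the varieties $Y$ and $Z_1$ coincide and form a finite unramified covering. As the closure of an integral curve, $Z_1$ is invariant under the joint flow. So any lift of a path $b+\exp(tv)$ in $\mathcal U$ gives a solution of the equations of motion.

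Suppose that $Y\to\mathcal G$ is ramified. By purity of the branch locus, it is ramified over an irreducible divisor $\mathcal B$. The field $v$ is not everywhere tangent to $\mathcal B$, for otherwise $\mathcal B$ would contain a translate of the dense subgroup $\exp(\mathbb Cv)$. At a general point $b\in\mathcal B$, a small circle $b+\exp(tv)$, $|t|=\mathrm{const}$, therefore lies in $\mathcal U$ and has a lift that is not closed. The ends of this lift are distinct points of $\mathcal P$, joined by continuation along a closed loop in time. This contradicts Corollary 2.4.

Thus $Y$ is a connected finite unramified covering of $\mathcal G$. It is therefore a commutative algebraic group isogenous to $\mathcal G$. We choose its origin so that our curve becomes a one-parameter subgroup, which is dense and is again denoted $\exp(tv)$.

*Step 3: the quotient.* Let $\psi:Y\dashrightarrow Z$ be the projection, and let $Y_0$ be the closed subgroup of translations that preserve $\psi$. Suppose that $\psi(b)=\psi(b')$ for two points $b,b'$ over $\mathcal U$. By uniqueness of solutions, $\psi(b+\exp tv)=\psi(b'+\exp tv)$ for small $t$. By density, $b'-b\in Y_0$. So $\psi$ induces a birational map $Y/Y_0\dashrightarrow Z$.

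*Step 4: the dimension.* Fix a generic $z$. By Proposition 4.1, the functions $\operatorname{tr}L(z)^k$, $1\le k\le d$, are regular on $\mathcal P$ and constant on $Z$. Their leading terms in $p$ are $\sum_\nu p_\nu^k$. These vanish simultaneously only at $p=0$, because $W\mu$ spans $V$. Hence each level set contains finitely many $p$ over a given $q$, and $\dim Z\le n$. $\square$

**Corollary 3.2.** *For every solution there are integers $n_0,n_1,n_2\ge0$ with $n_0+n_1+n_2\le n$, a Riemann theta function $\theta(\cdot|B)$ in $n_0$ variables, vectors $\mathbf v,\mathbf a_j,\mathbf b_j\in\mathbb C^{n_0}$ and numbers $\lambda_j,c_j$ with the following property. Every function $f(p(t),q(t))$ of Corollary 2.4 is a rational expression in abelian functions of $\mathbf vt$ with period matrix $(I,B)$, and in*
$$e^{\lambda_jt}\,\frac{\theta(\mathbf vt+\mathbf a_j)}{\theta(\mathbf vt)}\quad(1\le j\le n_1),\qquad c_jt+(\partial_{\mathbf b_j}\log\theta)(\mathbf vt)\quad(1\le j\le n_2).$$

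**Proof.** By Chevalley's theorem, the group of Theorem 3.1 is an extension of an abelian variety $A$ of dimension $n_0$ by $(\mathbb C^*)^{n_1}\times\mathbb C^{n_2}$. Pulling back by an isogeny only enlarges the function field, so we may suppose that $A$ has period matrix $(I,B)$.

Extensions of $A$ by $\mathbb C^*$ and by $\mathbb C$ are classified by $\operatorname{Pic}^0A$ and $H^1(A,\mathcal O)$ respectively [Se 1959, Ch. VII]. All these classes are represented by the transformation laws of $\theta(\mathbf u+\mathbf a)/\theta(\mathbf u)$ and of $\partial_{\mathbf b}\log\theta(\mathbf u)$. In linear coordinates $(\mathbf u,w_j,w_j')$ on the Lie algebra, the function field of the group is therefore generated over that of $A$ by
$$e^{w_j}\,\theta(\mathbf u+\mathbf a_j)/\theta(\mathbf u),\qquad w_j'+\partial_{\mathbf b_j}\log\theta(\mathbf u).$$
It remains to restrict to the dense one-parameter subgroup. $\square$

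For $R=A_{N-1}$ the bound is $N-1$, as in [GP 1999], and it now includes all degenerate solutions. Unlike Theorem 2.2, the corollary is an existence statement. We do not compute $B$ or the integers $n_0,n_1,n_2$.

## 4. Geometry of the Lax matrix

We now prove Theorem 2.2. Let $\rho=\rho_z$ be the representation of $\widehat W$ on $\mathbb C^{W\mu}$ given by
$$\rho(w)e_\nu=e_{w\nu}\quad(w\in W),\qquad \rho(\gamma)e_\nu=\chi_z(\gamma_\nu)e_\nu\quad(\gamma\in\Gamma).$$
Write $L=\hat p+\sum_{\alpha>0}L_\alpha$, where $L_\alpha$ collects the entries (1.2) with $\nu'=s_\alpha\nu$. Since $q_\nu-q_{\nu'}=\kappa\langle\alpha,q\rangle$, we have $L_\alpha=\hat\alpha F_\alpha(\langle\alpha,q\rangle)$, where $F_\alpha$ is a matrix function of one variable with zero diagonal. Let $I_\alpha$ be the diagonal projection on the indices $\nu\perp\alpha$. Put
$$M=\sum_{\alpha>0}M_\alpha,\qquad M_\alpha=\frac{\langle\alpha,\alpha\rangle}2\big(F_\alpha'-iv_\alpha I_\alpha\big)(\langle\alpha,q\rangle),$$
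$$v_\alpha(x)=\sum_{\omega\in\Lambda_\alpha/2\Lambda_\alpha}g_\alpha(\omega)\,\wp(x-\omega|2\Lambda_\alpha).$$
The off-diagonal entries of $M$ are obtained from (1.2) by replacing $\phi$ with $\partial_x\phi$. The matrices $L_\alpha$ and $M_\alpha$ do not depend on the sign of $\alpha$.

The first proposition is essentially known [BCS 1999], [Ch 2019]. We include a proof that covers all our lattices and couplings.

**Proposition 4.1.** *If $h\in\widehat W$ has linear part $w$, then $L(wp,hq)=\rho(h)L(p,q)\rho(h)^{-1}$. Along any solution, $\dot L=[L,M]$.*

In the strip $\Omega_j=\{z:|y_j|<1/m\}$, where $y_j=y(z)-j/m$, define
$$L^{(j)}=e^{-2\pi iy_j\hat q}\,L\,e^{2\pi iy_j\hat q}, \tag{4.1}$$
$$M^{(j)}=e^{-2\pi iy_j\hat q}\,\big(M-2\pi iy_j(L-\hat p)\big)\,e^{2\pi iy_j\hat q}. \tag{4.2}$$
Put $a(t)=e^{2\pi i\hat q(t)/m}$, and let $L_0^{(j)}$ be the value of $L^{(j)}$ at $t=0$.

**Proposition 4.2.** *The matrix $L^{(j)}$ is meromorphic in $\Omega_j$, with at most simple poles, situated in $m^{-1}\Lambda$. Along any solution there are invertible matrices $U_j(z,t)$, holomorphic in $t$ and in $z\in\Omega_j/\mathbb Z$, such that $U_j(z,0)=I$, $U_{j+m}(z+\tau,t)=U_j(z,t)$, and*
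$$a(0)\exp\Big(\frac{2\pi it}mL_0^{(j)}\Big)=U_{j+1}^{-1}\,a(t)\,U_j\qquad\text{in }\Omega_j\cap\Omega_{j+1}. \tag{4.3}$$

**Proposition 4.3.** *Let $U(z)$ be an invertible matrix, holomorphic and $1$-periodic in $|y(z)|<1/m$, such that $\det U$ has winding number zero. Let $G'$ be a constant invertible matrix, $\delta=\tau/2m$, and*
$$G(z)=U(z-\delta)^{-1}\,G'\,U(z+\delta).$$
*Then $\det(I-\mathcal K(\zeta G))=c\,\det(I-\mathcal K(\zeta G'))$ for all $\zeta\in\mathbb C^*$, with $c$ independent of $\zeta$.*

**Proof of Theorem 2.2 assuming Propositions 4.2 and 4.3.** On the line $y_j=1/2m$ we have $L_0^{(j)}=e^{-\pi iQ/m}L_0e^{\pi iQ/m}$. So the left-hand side of (4.3) on this line is the block (2.1). Put
$$U(z)=\operatorname{diag}\big(U_j(z+j\tau/m,t)\big)_{j\in\mathbb Z/m\mathbb Z},$$
and let $G'$ be the cyclic block matrix with $G'_{j+1,j}=a(t)$. Then (4.3) reads $G(z,t)=U(z-\delta)^{-1}G'U(z+\delta)$. The winding number of $\det U$ vanishes, because $U=I$ at $t=0$.

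The matrix $\mathcal K(\zeta G')$ is block diagonal, and $\det(I-\lambda G')=\prod_\nu(1-\lambda^me^{2\pi iq_\nu(t)})$. For $\zeta=e^{-2\pi ix/m}$ this gives
$$\det(I-\mathcal K(\zeta G'))=\prod_\nu\prod_{l\ge0}\big(1-e^{2\pi i(l\tau+q_\nu-x)}\big)\big(1-e^{2\pi i((l+1)\tau-q_\nu+x)}\big).$$
By the product formula for $\theta_1$, this is a nonzero constant times $\prod_\nu e^{\pi i(q_\nu-x)}\theta_1(x-q_\nu)$. The vector $\sum_\nu\nu$ is $W$-invariant, hence zero, so $\sum_\nu q_\nu=0$. Proposition 4.3 now yields (2.4). At $t=0$ we have $G=G'$, whence $c(0)\ne0$. $\square$

**Proof of Proposition 4.1.** By continuity we may suppose that $z$ is not a torsion point. Then $\chi_z$ is nontrivial on every sublattice of finite index in $\Lambda$. Liouville's theorem gives the following principle.

$(*)$ *An entire matrix function $C(q)$ with zero diagonal, such that $C(q+\gamma)=\rho(\gamma)C(q)\rho(\gamma)^{-1}$ for $\gamma\in m\Gamma$, is zero.*

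The matrices $L_\alpha$ and $M_\alpha$ have this quasi-periodicity. Fourier inversion on $\Lambda/m\Lambda$ in (1.2) shows that their only poles are on the mirrors $\langle\alpha,q\rangle=\omega\in\Lambda_\alpha$. With $x=\langle\alpha,q\rangle-\omega$, $g=g_\alpha(\omega)$ and $S=\rho(s_{\alpha,\omega})$, it gives
$$L_\alpha=\frac{ig}x\,\hat\alpha S+O(1),\qquad M_\alpha=-\frac{ig\langle\alpha,\alpha\rangle}{2x^2}\,S+O(1). \tag{4.4}$$
These principal parts are $\widehat W$-equivariant, and so is the diagonal of $M_\alpha$. Hence by $(*)$
$$L_{w\alpha}(hq)=\rho(h)L_\alpha(q)\rho(h)^{-1},\qquad M_{w\alpha}(hq)=\rho(h)M_\alpha(q)\rho(h)^{-1}. \tag{4.5}$$
This proves the first claim.

Comparison of entries gives
$$[\hat\xi,M_\alpha]=\partial_\xi L_\alpha,\qquad\xi\in V. \tag{4.6}$$
By (4.6) with $\xi=p$, the Lax equation follows from the two identities
$$[L_\alpha,M_\alpha]=-\frac{\langle\alpha,\alpha\rangle}2\,u_\alpha'\,\hat\alpha,\qquad C:=\sum_{\substack{\alpha,\beta>0\\ \alpha\ne\beta}}[L_\alpha,M_\beta]=0. \tag{4.7}$$

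Since $\hat\alpha$ anticommutes with $F_\alpha'$, and $I_\alpha F_\alpha=F_\alpha I_\alpha=0$, we have $[L_\alpha,M_\alpha]=\frac12\langle\alpha,\alpha\rangle\hat\alpha(F_\alpha^2)'$. The matrix $F_\alpha^2$ is diagonal, with elliptic entries. By (4.5), $SF_\alpha(\omega+x)S=-F_\alpha(\omega-x)$. So the constant term of $F_\alpha$ at $\omega$ anticommutes with $S$. On the indices with $\kappa\ne0$ it follows that $F_\alpha^2=-g^2/x^2+O(1)$, and hence that $F_\alpha^2+u_\alpha$ is constant. This is the first identity.

The matrix $C$ has zero diagonal, because the difference $\nu-s_\alpha\nu\ne0$ determines the positive root $\alpha$. By $(*)$ it suffices to show that $C$ has no pole at a general point $q_0$ of a mirror. Put $q=q_0+x\alpha^\vee/2$, and let $L^*,M^*$ be the sums of $L_\beta,M_\beta$ over the positive roots $\beta\ne\alpha$. They are regular at $q_0$. By (4.5), $S$ commutes with $M^*(q_0)$, and
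$$[L^*(q),S]=\big(L^*(q)-L^*(s_{\alpha,\omega}q)\big)S=x\,\partial_{\alpha^\vee}L^*(q_0)\,S+O(x^3).$$
Together with (4.4), this gives
$$C=[L_\alpha,M^*]+[L^*,M_\alpha]+O(1)=\frac{ig}x\big([\hat\alpha,M^*(q_0)]-\partial_\alpha L^*(q_0)\big)S+O(1).$$
The residue vanishes by (4.6). $\square$

**Proof of Proposition 4.2.** The diagonals of $L^{(j)}$ and $M^{(j)}$ do not depend on $z$. With $x=q_\nu-q_{\nu'}$, their off-diagonal entries are
$$L^{(j)}_{\nu\nu'}=\sum_\eta b_{\nu\nu'}(\eta)\,e^{2\pi ix(y(\eta)+j/m)}\,\Phi(x,z+\eta),\qquad M^{(j)}_{\nu\nu'}=\partial_xL^{(j)}_{\nu\nu'}.$$
Each summand is independent of the representative $\eta$. A pole $z_0\in\Omega_j$ lies in $m^{-1}\Lambda$, so $y(z_0)=j/m$. Taking $\eta=-z_0$, we see that the residue of $L^{(j)}_{\nu\nu'}$ is $b_{\nu\nu'}(\eta)$, which does not depend on $x$. Hence $M^{(j)}$ is holomorphic in the whole strip. This holds first for generic $q$, and then for all $q\in X^\circ$ by Hartogs' theorem.

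From (4.1), (4.2) and Proposition 4.1 we obtain $\dot L^{(j)}=[L^{(j)},M^{(j)}]$ and
$$L^{(j+1)}=aL^{(j)}a^{-1},\qquad M^{(j+1)}=a\Big(M^{(j)}+\frac{2\pi i}m\big(L^{(j)}-\hat p\big)\Big)a^{-1}.$$
Moreover $M^{(j)}(z+1)=M^{(j)}(z)=M^{(j+m)}(z+\tau)$.

Define $U_j$ by $\dot U_j=-M^{(j)}U_j$, $U_j(z,0)=I$. It has the stated holomorphy and periodicity, and $L^{(j)}U_j=U_jL_0^{(j)}$. Using the last relation and $\dot a=(2\pi i/m)\hat pa$, one checks that
$$a(t)\,U_j\,\exp\Big(-\frac{2\pi it}mL_0^{(j)}\Big)\,a(0)^{-1}$$
satisfies the same equation and initial condition as $U_{j+1}$. This is (4.3). $\square$

**Proof of Proposition 4.3.** We work in the space of square integrable vector functions on $\mathbb R/\mathbb Z$, in the Fourier basis. Let $\Pi_+$ and $\Pi_-$ be the projections on the modes $l\ge0$ and $l<0$, and let $N_\pm=\operatorname{diag}(\varepsilon^{|l|\pm l})$. Definition (2.2) is equivalent to
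$$\mathcal T(G):=I-\mathcal K(G)=(\Pi_+-\Pi_-G^{-1})(N_--GN_+). \tag{4.8}$$
As in Lemma 2.1, $\mathcal K(\zeta G)$ and $\mathcal K(\zeta G')$ are of trace class.

Let $U_{[l]}$ be the Fourier coefficients of $U$, and put $\widetilde U_{kl}=\varepsilon^{|l|-|k|}U_{[k-l]}$. Since $\|U_{[l]}\|=O(|\varepsilon|^{3|l|/2})$, we have $\|\widetilde U_{kl}\|=O(|\varepsilon|^{|k-l|/2})$. Thus $\widetilde U$ is bounded and $[\Pi_-,\widetilde U]$ is of trace class. The same construction applied to $U^{-1}$ gives the inverse of $\widetilde U$. If $U_\pm$ denotes multiplication by $U(z\pm\delta)$, comparison of entries gives $U_\pm N_\pm=N_\pm\widetilde U$. Therefore
$$N_--\zeta GN_+=U_-^{-1}(N_--\zeta G'N_+)\widetilde U=U_-^{-1}(\Pi_+-\zeta G'\Pi_-)\,\mathcal T(\zeta G')\,\widetilde U.$$
Put $\mathcal Z=\Pi_++\zeta\Pi_-$ and $\mathcal A=(\Pi_+-\Pi_-G^{-1})U_-^{-1}(\Pi_+-G'\Pi_-)$. Substitution in (4.8) gives
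$$\mathcal T(\zeta G)=\big(\mathcal Z^{-1}\mathcal A\widetilde U\mathcal Z\big)\big(\mathcal Z^{-1}\widetilde U^{-1}\mathcal Z\widetilde U\big)\big(\widetilde U^{-1}\mathcal T(\zeta G')\widetilde U\big).$$
The case $\zeta=1$ shows that $\mathcal A\widetilde U-I$ is of trace class. So each of the three factors has a determinant. The first has determinant $c=\det(\mathcal A\widetilde U)$, which does not depend on $\zeta$. The third has determinant $\det\mathcal T(\zeta G')$.

For $\zeta=e^\lambda$ the second factor is $e^{-\lambda\Pi_-}e^{\lambda\widetilde U^{-1}\Pi_-\widetilde U}$. Differentiating in $\lambda$, we find that its determinant is $\exp\big(\lambda\operatorname{tr}\widetilde U^{-1}[\Pi_-,\widetilde U]\big)$. Finally,
$$\operatorname{tr}\widetilde U^{-1}[\Pi_-,\widetilde U]=-\sum_l l\,\operatorname{tr}\big((U^{-1})_{[-l]}U_{[l]}\big)=-\frac1{2\pi i}\int_0^1d\log\det U=0.\qquad\square$$
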